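# The partial Schur multiplier of an arbitrary group: structure, realization and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** It was conjectured that, over an algebraically closed field $K$, every component of the partial Schur multiplier of a group is a direct power of $K^\times$. Dokuchaev and Sambonet proved this for finite groups. We prove it for all groups, find the powers that occur, and determine all fields over which the statement holds. For arbitrary coefficients, we list exactly the components of any infinite group that has no elementary abelian 2-subgroup of index at most two. Finally, we prove that the partial Schur multiplier determines the group up to isomorphism, over every field with at most five exceptions.

## 1. Introduction

The partial Schur multiplier $pM(G)$ of a group $G$ over a field $K$ was introduced by Dokuchaev and Novikov [3]. It is a semilattice of abelian groups, called its *components*. Dokuchaev and Sambonet [5] defined, for any abelian group $A$, a semilattice of groups
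$$\mathcal M(G;A)=\coprod_{I\in\Lambda}H^2(G,I;A),$$
and showed that $pM(G)=\mathcal M(G;K^\times)$. The definitions are recalled in Section 2. The component belonging to the smallest ideal $I$ is the *pre-cohomology group* $pH^2(G,A)$.

Throughout, $A^\rho$ is the full direct product of $\rho$ copies of $A$, and $\operatorname{Ext}=\operatorname{Ext}^1_{\mathbb Z}$.

### Previous results

For algebraically closed $K$, Dokuchaev, Novikov and Pinedo [4, Theorem 5.9] proved that each component of $pM(G)$ is an epimorphic image of a direct power of $K^\times$. Computations for particular groups led to the following conjecture; see [5, §1] and the references there.

**Conjecture.** For every group $G$ and algebraically closed field $K$, each component of $pM(G)$ is isomorphic to a direct power of $K^\times$.

The strongest general results I know of are those of [5]. Let $G$ be finite of order $n$, with $i_k$ elements of order $k$. Then $H^2(G,I;\mathbb Z)$ is finitely generated, and
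$$H^2(G,I;A)\cong A\otimes H^2(G,I;\mathbb Z),\qquad pH^2(G,A)\cong A^{r(G)}\oplus (A\otimes G^{\rm ab}), \tag{1}$$
where
$$r(G)=\frac{(n-1)(n-5)+3i_2+2i_3}{6}.$$
This proves the conjecture for finite groups. An example in [5] shows that the torsion of $H^2(G,I;\mathbb Z)$ need not be a quotient of $G^{\rm ab}$, but the possible torsion is not determined there.

### New results

For infinite $G$ put $r(G)=|G|$.

**Theorem A (structure).** *Let $G$ be any group.*

1. *For each $I\in\Lambda$ there are a cardinal $\rho_I$ and an explicitly presented abelian group $L_I$ such that, naturally in $A$,*
$$H^2(G,I;A)\cong A^{\rho_I}\times\operatorname{Ext}(L_I,A).$$
2. $pH^2(G,A)\cong A^{r(G)}\times \operatorname{Ext}(G^{\rm ab},A)$.
3. *The values of $\rho_I$ are exactly the cardinals $\rho\le r(G)$.*

*In particular, the conjecture holds. Over an algebraically closed field $K$, the components of $pM(G)$ are, up to isomorphism, exactly the groups $(K^\times)^\rho$ with $0\le\rho\le r(G)$.*

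Call $G$ *exceptional* if it has a subgroup of index at most 2 and exponent at most 2.

**Theorem B (realization).**

1. *Let $G$ be infinite and not exceptional. Up to natural isomorphism, the functors $A\mapsto H^2(G,I;A)$, for $I\in\Lambda$, are exactly the functors*
$$A\mapsto A^\rho\times\operatorname{Ext}(L,A),$$
*where $\rho\le|G|$ and $L$ is an abelian group with $|L|\le |G|$.*
2. *Let $B$ be a finitely generated abelian group. Every sufficiently large non-exceptional finite group $G$ has an $I\in\Lambda$ with $H^2(G,I;\mathbb Z)\cong B$.*
3. *If $G$ is exceptional, every component has the form $A^\rho\times(A/2A)^\lambda\times(A/4A)^\nu$.*

By part 3, an exceptional group never has $H^2(G,I;\mathbb Z)\cong\mathbb Z/3$. So the exclusion in parts 1 and 2 is sharp.

The tensor formula in (1) fails for infinite groups. Indeed, take $G=\mathbb Z$, $\rho=0$ and $L=\mathbb Q$. Then $H^2(G,I;\mathbb Q)=0$, while $H^2(G,I;\mathbb Z)\cong\operatorname{Ext}(\mathbb Q,\mathbb Z)$ is a nonzero rational vector space.

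**Corollary C.** *For a field $K$, the following are equivalent.*

1. *For every group $G$, every component of $pM(G)$ is isomorphic to a direct power of $K^\times$.*
2. *The group $K^\times$ is divisible or has prime order.*

The individual components therefore say little about $G$. The whole semigroup, unlike the classical multiplier, is a complete invariant.

**Theorem D (rigidity).** *Let $G,G'$ be arbitrary groups, and let $A$ be an abelian group such that $4A$, $15A$ and $17A$ are nonzero. If $\mathcal M(G;A)\cong\mathcal M(G';A)$ as abstract semigroups, then $G\cong G'$.*

*In particular, over any field $K$ with $|K|\notin\{2,3,4,5,16\}$,*
$$pM(G)\cong pM(G')\iff G\cong G'.$$

I do not know whether these five fields are real exceptions.

## 2. Edges and triangles

### Definitions

Exel's semigroup $\mathcal S(G)$ consists of the pairs $(R,g)$ with $R\subseteq G$ finite and $1,g\in R$. Its product is $(R,g)(R',h)=(R\cup gR',gh)$. Let $\Lambda$ be the set of proper ideals containing all $(R,g)$ with $|R|\ge4$. The empty ideal is allowed when $|G|\le 3$.

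A *pre-cocycle* is a function $\sigma:G\times G\to A$ such that
$$\sigma(x,y)+\sigma(xy,z)=\sigma(x,yz)+\sigma(y,z)\quad\text{whenever }1\in\{x,y,z,xy,yz,xyz\}.$$
The coboundaries $(g,h)\mapsto f(g)+f(h)-f(gh)$ are examples.

For $I\in\Lambda$, the group $Z^2(G,I;A)$ consists of the restrictions of pre-cocycles to the pairs $(g,h)$ with $(\{1,g,gh\},gh)\notin I$. Its quotient by the restricted coboundaries is $H^2(G,I;A)$. Classes belonging to $I$ and $J$ are added after restricting both to the component of $I\cup J$.

### A poset

An *edge* of $G$ is a set $[g]=\{g,g^{-1}\}$ with $g\ne1$. It is *involutive* if $g^2=1$.

A *triangle* $\langle a,b,c\rangle$ is a triple of nonidentity elements with $abc=1$, taken up to cyclic rotation and the *reversal* $(a,b,c)\mapsto(c^{-1},b^{-1},a^{-1})$. Its edges are $[a],[b],[c]$. We fix one representative triple for each triangle.

Let $E$ and $T$ be the sets of edges and triangles. Order $P=E\sqcup T$ by putting each triangle above its edges. Write $T_e$ for the set of triangles above $e$. A *domain* is a down-closed subset of $P$, possibly empty.

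No two entries of a triple are mutually inverse, since the third would then be $1$. So two entries in the same edge are equal and are not involutions. In this case we say that the triangle *repeats* that edge. We obtain:

**(R)** An involutive edge is never repeated. A non-involutive edge $[g]$ is repeated by exactly one triangle, namely $\langle g,g,g^{-2}\rangle$.

If $|G|=n<\infty$, there are $(n-1)(n-2)$ triples. Each triangle has six representatives, except that the triangles $\langle g,g,g\rangle$ have two. Hence
$$|E|=\frac{n-1+i_2}{2},\qquad |T|=\frac{(n-1)(n-2)+2i_3}{6}. \tag{2}$$

For a domain $D$, let $S_D\subseteq G$ be the union of its edges. Define $\delta:A^{S_D}\to A^D$ by
$$\delta f([g])=f(g)+f(g^{-1}),\qquad \delta f(t)=f(a)+f(b)+f(c),$$
where $(a,b,c)$ is the fixed representative of $t$. Put $H(D;A)=\operatorname{coker}\delta$.

**Lemma 1.** *There is an inclusion-reversing bijection $I\leftrightarrow D$ between $\Lambda$ and the set of domains, with isomorphisms $H^2(G,I;A)\cong H(D;A)$. These are natural in $A$ and commute with restriction.*

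*Proof.* The multiplication rule shows that $(R,g)$ lies in the ideal generated by $(R',g')$ exactly when $R$ contains a left translate of $R'$. So the complements of the ideals in $\Lambda$ correspond to down-closed families of translation classes of 2- and 3-element subsets of $G$. Identify the class of $\{1,g\}$ with $[g]$, and the class of $\{1,a,ab\}$ with $\langle a,b,(ab)^{-1}\rangle$. This gives the bijection.

We use the following parametrization, proved for arbitrary groups in [5, §4 and the first lemma of §5]. Every pre-cocycle satisfies $\sigma(g,g^{-1})=\sigma(g^{-1},g)$, and the coordinates
$$\sigma(1,1),\qquad \sigma(g,g^{-1})\quad([g]\in D),\qquad \sigma(a,b)\quad(\langle a,b,c\rangle\in D)$$
give an isomorphism $Z^2(G,I;A)\cong A\times A^D$. Here one representative of each triangle is used.

Make the invertible triangular change to the coordinates
$$\sigma(1,1),\qquad \sigma(g,g^{-1})+\sigma(1,1),\qquad \sigma(a,b)+\sigma(c^{-1},c)+\sigma(1,1).$$
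The coboundary of $f:G\to A$ now has coordinates $(f(1),\delta f)$. Passing to the quotient proves the lemma. ∎

From now on we index components by domains, and call the functions $\delta f$ coboundaries. Note that $H(P;A)\cong pH^2(G,A)$.

### Coboundaries supported around an edge

For a triangle $t$ and an element $g$ with $g^2\neq1$, let $m(t,g)$ be the number of entries equal to $g$, minus the number equal to $g^{-1}$, in the representative of $t$. Thus $|m(t,g)|$ is the multiplicity of $[g]$ in $t$.

The next proof adapts the self-correction argument for homomorphisms of Blum, Luby and Rubinfeld [2].

**Lemma 2.** *Let $|G|\ge9$, possibly infinite, and let $e=[g]$.*

1. *The coboundaries in $A^P$ supported in $T_e$ are exactly the following functions on $T_e$, extended by zero:*
   - *if $g^2\ne1$, the functions $t\mapsto m(t,g)\gamma$ with $\gamma\in A$;*
   - *if $g^2=1$, the constants $\gamma$ with $2\gamma=0$.*
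2. $|T_e|\ge3$.
3. *For a triangle $t$, let $\iota_t:A\to H(P;A)$ send $\gamma$ to the class of the function with value $\gamma$ at $t$ and zero elsewhere. Then $\iota_t$ is injective.*

*Proof.* (1) Suppose that $\delta f$ is supported in $T_e$, and set $f(1)=0$. Then $f(x^{-1})=-f(x)$ for all $x$, and
$$f(xy)=f(x)+f(y)\quad\text{whenever }x,y,xy\notin e. \tag{3}$$

For $h\in G$, the set $U_h=\{x: x\notin e,\ hx\notin e\}$ has at least five elements. Join distinct $x,y\in U_h$ when $x^{-1}y\notin e$. Each vertex is joined to all but at most two of the others. This graph is connected, since any partition into two nonempty parts has a part of size at least three.

By (3), the quantity $f(hx)-f(x)$ takes the same value at joined vertices. It is therefore a constant $\chi(h)$ on $U_h$.

Given $h,k\in G$, choose $x$ with $x,kx,hkx\notin e$. This excludes at most six elements. Then
$$\chi(hk)=\big(f(hkx)-f(kx)\big)+\big(f(kx)-f(x)\big)=\chi(h)+\chi(k).$$
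So $\chi$ is a homomorphism. If $h\notin e$, then $1\in U_h$, and so $\chi(h)=f(h)$.

Thus $\delta f=\delta(f-\chi)$, where $f-\chi$ is supported in $e$ and takes values $\gamma,-\gamma$ at $g,g^{-1}$. This gives the listed functions. Conversely, each listed function arises in this way.

(2) At least seven triples begin with $g$. Each triangle has at most three representatives beginning with $g$.

(3) Take an edge $e$ of $t$. By part 2 and (R), some $u\in T_e\setminus\{t\}$ does not repeat $e$. A coboundary supported at $t$ has the form in part 1 and vanishes at $u$. Hence $\gamma=0$. ∎

## 3. Proof of Theorem A

The proof in [5] uses the Smith normal form of $\delta$, which requires finiteness. We use instead the fact that $\delta$ is dual to a map of free abelian groups.

**Part 1.** Let $C_2$ be free abelian on $D$, and let $C_1$ be free abelian on symbols $x_g$ for $g\in S_D$. Define $\partial:C_2\to C_1$ by
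$$\partial[g]=x_g+x_{g^{-1}},\qquad \partial t=x_a+x_b+x_c,$$
where $(a,b,c)$ is the representative of $t$. Then $\delta=\operatorname{Hom}(\partial,A)$. Put
$$Z_D=\ker\partial,\qquad \rho_D=\operatorname{rank}Z_D,\qquad L_D=\operatorname{coker}\partial .$$

Subgroups of free abelian groups of any rank are free. Hence $Z_D$ and $\partial C_2$ are free, and $C_2\cong Z_D\oplus\partial C_2$. Fixing this splitting gives
$$H(D;A)\cong \operatorname{Hom}(Z_D,A)\times\operatorname{coker}\big(\operatorname{Hom}(C_1,A)\to\operatorname{Hom}(\partial C_2,A)\big).$$
The first factor is $A^{\rho_D}$. The second is $\operatorname{Ext}(L_D,A)$, because $0\to\partial C_2\to C_1\to L_D\to0$ is a free resolution.

**Part 2.** For $D=P$, put $x_1=0$. The relations of $L_P$ then amount to $x_a+x_b=x_{ab}$ for all $a,b$. So $L_P\cong G^{\rm ab}$.

If $G$ is finite, then $L_P$ is finite. By (2), $\rho_P=|E|+|T|-(n-1)=r(G)$.

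Let $G$ be infinite, so that $|P|=|T|=|G|$. Restriction to $Z_P$ identifies $H(P;\mathbb Q)$ with $\operatorname{Hom}(Z_P,\mathbb Q)$. By Lemma 2(3), every triangle occurs in the support of some element of $Z_P$. Thus the finite supports of the elements of a basis of $Z_P$ cover $T$. It follows that $\rho_P=|G|$.

**Part 3.** Since $Z_D\subseteq Z_P$, we have $\rho_D\le\rho_P$.

The vectors $\partial e$, for $e\in E$, are linearly independent over $\mathbb Q$. Extend $E$ to a maximal set $D_0\subseteq P$ whose boundaries form an independent family. For every $X\subseteq P\setminus D_0$, the set $D_0\cup X$ is a domain, because it contains all edges. Projection to the coordinates in $X$ identifies $Z_{D_0\cup X}\otimes\mathbb Q$ with the rational vector space on $X$. Hence $\rho_{D_0\cup X}=|X|$. In particular $\rho_P=|P\setminus D_0|$, and every smaller cardinal occurs.

Finally, if $K$ is algebraically closed, then $K^\times$ is divisible, and so $\operatorname{Ext}(L_D,K^\times)=0$. ∎

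## 4. Proof of Theorem B and Corollary C

We embed simplicial complexes in $P$ by a Sidon-type labelling. The idea is in the spirit of the embeddings of graphs in Cayley graphs by Babai and Sós [1]. The difficulty is that $G$ may contain many involutions, and these must be avoided.

Let $X$ be a simplicial complex of dimension at most two. A map $v\mapsto x_v$ from its vertices to $G$ is a *faithful labelling* if the elements
$$g_{uv}=x_u^{-1}x_v,$$
indexed by the oriented edges $(u,v)$ of $X$, are pairwise distinct. In particular $g_{uv}\neq g_{vu}$, so $g_{uv}^2\ne1$.

**Lemma 3.** *If $X$ has a faithful labelling in $G$, there is a domain $D$ with $H(D;A)\cong H^2(X;A)$, naturally in $A$.*

*Proof.* Let $D$ consist of the edges $[g_{uv}]$ and the triangles $\langle g_{uv},g_{vw},g_{wu}\rangle$ arising from the 1- and 2-simplices of $X$. By faithfulness, these correspond bijectively to those simplices, and $S_D$ corresponds to the set of oriented edges of $X$.

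No edge of $D$ is involutive. Hence every class in $H(D;A)$ has a representative vanishing on edges, that is, a simplicial 2-cochain. Moreover, $\delta f$ vanishes on edges exactly when $f(g_{vu})=-f(g_{uv})$ for all $(u,v)$. Such an $f$ is a simplicial 1-cochain, and $\delta f$ is its simplicial coboundary. ∎

**Lemma 4.** *A group $G$ is non-exceptional if and only if it has elements $a,b$ such that $a^2$, $b^2$ and $(ab)^2$ all differ from $1$.*

*Proof.* A subgroup of index at most two contains one of $a,b,ab$. So an exceptional group has no such pair.

Conversely, suppose there is no such pair. Let $Q=\{g:g^2\ne1\}$, a set closed under inversion and conjugation. We may assume that $Q$ is nonempty, and fix $a\in Q$.

For $b,c\in Q$, the elements $a^{-1}b$, $a^{-1}c$ and $b^{-1}c=(a^{-1}b)^{-1}(a^{-1}c)$ have square $1$. Hence the first two commute. So $V=\langle a^{-1}Q\rangle$ has exponent at most two.

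The group $V$ is also generated by all $b^{-1}c$ with $b,c\in Q$. It is therefore normal and contains $a^2$. Thus $N=V\cup aV$ is a subgroup containing $Q$. If $N=G$, we are done.

Otherwise, each $s\notin N$ satisfies $s^2=(sx)^2=1$ for all $x\in N$, so conjugation by $s$ inverts $N$. If $s,s'\notin N$, then $ss'$ centralizes $a\neq a^{-1}$, which forces $ss'\in N$. So $[G:N]=2$. Any $s\notin N$ centralizes $V$, and $\langle V,s\rangle$ has exponent two and index two. ∎

An ultrafilter $p$ on an infinite group $G$ is *uniform* if all its members have cardinality $|G|$. Such ultrafilters exist: extend the filter of sets whose complement has smaller cardinality. We write $\forall^p x\ \Theta(x)$ for $\{x:\Theta(x)\}\in p$. This quantifier commutes with negation and with finite conjunctions.

**Lemma 5.** *If $G$ is infinite and non-exceptional, there are uniform ultrafilters $p_0,p_1,p_2$ on $G$ such that*
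$$\forall^{p_i}x\ \forall^{p_j}y\quad (x^{-1}y)^2\ne1\qquad\text{whenever } i\ne j. \tag{4}$$

*Proof.* Take a uniform ultrafilter $p$. If $\forall^px\,\forall^py\ (x^{-1}y)^2\ne1$, put $p_0=p_1=p_2=p$.

Otherwise $\forall^px\,\forall^py\ (x^{-1}y)^2=1$. This property is unchanged by left translation of $p$. Choose $x_0$ with $\forall^py\ (x_0^{-1}y)^2=1$, and replace $p$ by $x_0^{-1}p$. We then have
$$\forall^p y\quad y^2=1,\qquad\text{and hence}\qquad \forall^px\,\forall^py\quad xy=yx. \tag{5}$$

Take $a,b$ as in Lemma 4 and put $(c_0,c_1,c_2)=(1,a,ab)$. Then $(c_i^{-1}c_j)^2\ne1$ for $i\ne j$. Define uniform ultrafilters $p_i$ by
$$U\in p_i\iff \forall^px_1\,\forall^px_2\quad c_ix_1x_2\in U.$$

Suppose that (4) fails for some $i\ne j$, and put $d=c_i^{-1}c_j$. Then
$$\forall^px_1\,\forall^px_2\,\forall^px_3\,\forall^px_4\quad \big((x_1x_2)^{-1}d\,x_3x_4\big)^2=1. \tag{6}$$
Apply (5) and (6) to all increasing subsequences, of the appropriate lengths, of six variables $x_1,\dots,x_6$. Each resulting equation holds under $\forall^px_1\cdots\forall^px_6$. Hence all of them hold simultaneously for some choice of $x_1,\dots,x_6$.

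The elements $u=x_1x_2$, $v=x_3x_4$, $w=x_5x_6$ commute and have square $1$. Also $u^{-1}dv$, $u^{-1}dw$ and $v^{-1}dw$ have square $1$. Put $r=uv$ and $s=uw$, so that $rs=vw$. By conjugation, $dr$, $ds$ and $z=drs$ have square $1$.

Since $zr=ds$ and $zs=dr$, the element $z$ commutes with $r$ and $s$. Therefore $d=zrs$ has square $1$, a contradiction. ∎

**Proposition 6.** *Let $G$ be infinite and non-exceptional. Let $Y$ be a simplicial complex of dimension at most two with at most $|G|$ vertices. Then the barycentric subdivision $X$ of $Y$ has a faithful labelling in $G$.*

*Proof.* Put $\kappa=|G|$. The vertices of $X$ are the simplices of $Y$. Give each vertex $v$ of $X$ the colour $c(v)=\dim v$. Adjacent vertices have different colours.

Well-order the vertices of $Y$ so that each has fewer than $\kappa$ predecessors. Order the simplices of $Y$ by their largest vertex, then by dimension, then by any well-order. Each vertex of $X$ now has fewer than $\kappa$ predecessors. It has only finitely many earlier neighbours, namely its proper faces.

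Take $p_0,p_1,p_2$ from Lemma 5. Call $y\in G$ *$i$-admissible* if $\forall^{p_j}x\ (y^{-1}x)^2\ne1$ for both $j\ne i$. By (4), the $i$-admissible elements form a member of $p_i$.

Call $y,z\in G$ *opposite* if, for some $j$,
$$\forall^{p_j}x\quad y^{-1}x=x^{-1}z.$$
Inverting the equation shows that this relation is symmetric. Each $y$ has at most three opposite elements, at most one for each $j$.

We choose the labels $x_v$ by transfinite recursion, subject to three conditions.

- **(a)** $x_v$ is $c(v)$-admissible.
- **(b)** $x_v$ is not opposite to an earlier label, and $x_v\ne x_ux_w^{-1}x_z$ for all earlier vertices $u,w,z$.
- **(c)** $x_u^{-1}x_v\ne x_v^{-1}x_w$ for all earlier neighbours $u,w$ of $v$, including $u=w$.

Condition (a) holds on a member of $p_{c(v)}$. So does (b), since it excludes fewer than $\kappa$ elements.

Condition (c) consists of finitely many requirements, and each holds on a member of $p_{c(v)}$. For $u=w$, this is because $x_u$ is $c(u)$-admissible and $c(u)\ne c(v)$. For $u\ne w$, it is because $x_u$ and $x_w$ are not opposite. Hence $x_v$ can be chosen.

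At stage $v$, the new edge labels are $g_{uv}$ and $g_{vu}$ for the earlier neighbours $u$. By (b), they differ from all older edge labels. Also by (b), with $w=z$, all vertex labels are distinct. So the $g_{uv}$ are distinct from one another, and likewise the $g_{vu}$. By (c), no $g_{uv}$ equals any $g_{vw}$. The labelling is therefore faithful. ∎

**Proof of Theorem B.** (1) By Section 3, every component has the stated form, with $\rho_D\le|G|$ and $|L_D|\le|G|$.

Conversely, let $\rho$ and $L$ be given. Choose a free resolution $0\to F_1\to F_0\to L\to0$ with ranks at most $|G|$. Take a wedge of circles indexed by a basis of $F_0$. For each basis element of $F_1$, attach a disc along an edge loop representing its image. Then wedge on $\rho$ two-spheres.

This space has a triangulation $Y$ with finitely many simplices in each cell, so with at most $|G|$ vertices. Its cellular cochain complex gives
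$$H^2(Y;A)\cong A^\rho\times\operatorname{Ext}(L,A),$$
naturally in $A$. Apply Proposition 6 and Lemma 3.

(2) Write $B\cong\mathbb Z^\rho\oplus L$ with $L$ finite. The complex $Y$ above can be taken finite, and $H^2(Y;\mathbb Z)\cong B$. Consider the assertion:

> If $G$ is non-exceptional, then the barycentric subdivision of $Y$ has a faithful labelling in $G$.

By Lemma 4 and the finiteness of $Y$, this is a first-order sentence in the language of groups. By Proposition 6, it holds in every infinite group. By the compactness theorem, it holds in every sufficiently large finite group. Apply Lemma 3.

(3) If $G$ is exceptional, every triangle has an involutive edge. Let $L_0\le L_D$ be generated by the $x_s$ with $s$ an involution. Then $2L_0=0$.

The quotient $L_D/L_0$ has one generator for each non-involutive edge of $D$. Its relations have the form $y=0$ or $y=\pm y'$, where $y'=y$ is allowed. Grouping the generators linked by relations shows that it is a direct sum of copies of $\mathbb Z$ and $\mathbb Z/2$.

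Thus $L_D$ maps onto a free abelian group with kernel annihilated by $4$. This map splits. By Prüfer's theorem, an abelian group of bounded exponent is a direct sum of cyclic groups. So $L_D$ is a direct sum of copies of $\mathbb Z$, $\mathbb Z/2$ and $\mathbb Z/4$. Theorem A(1) now gives the claim. ∎

**Proof of Corollary C.** Write $A=K^\times$ additively. If $A$ is divisible, apply Theorem A(1). If $A$ has prime order $p$, then $H(D;A)$ is isomorphic to the dual of the vector space $\ker(\partial\otimes\mathbb F_p)$. Hence it is a direct power of $A$.

Conversely, assume statement 1, and suppose that $pA\ne A$ for some prime $p$. By Theorem B, the group $A/pA\cong\operatorname{Ext}(\mathbb Z/p,A)$ is a component of $pM(\mathbb Z)$. It is then a nonzero direct power of $A$, which forces $pA=0$. A field has at most $p$ solutions of $x^p=1$, so $|A|=p$. ∎

## 5. Proof of Theorem D

We use the following result.

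**Scott's theorem [7].** *Let $F:G\to G'$ be a bijection of groups such that $F(ab)\in\{F(a)F(b),F(b)F(a)\}$ for all $a,b$. Then $F$ is an isomorphism or an anti-isomorphism.*

In either case $G\cong G'$. Reconstructing a group through such a bijection is also familiar from work on the group determinant [6].

Let $\Phi:\mathcal M(G;A)\to\mathcal M(G';A)$ be a semigroup isomorphism. We construct a bijection $F$ as in Scott's theorem.

### Step 1: the poset

The idempotents of $\mathcal M(G;A)$ are the zero classes $0_D\in H(D;A)$, and $0_D+0_{D_1}=0_{D\cap D_1}$. So $\Phi$ induces an isomorphism of the lattices of domains.

The principal down-sets are exactly the domains that are not the union of their proper subdomains. Hence the lattice isomorphism comes from a poset isomorphism $P\to P'$, which we write as $x\mapsto x'$. It sends edges to edges, since these are the minimal elements, and triangles to triangles.

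The map $\Phi$ sends the maximal subgroup $H(D;A)$ onto $H(D';A)$. It commutes with restrictions, because restriction to $D$ is addition of $0_D$.

### Step 2: small groups

By (2), $|G|\le8$ if and only if $|T|\le7$. The counts for these groups are as follows, where $D_8$ is dihedral of order eight.

| Group | $1$ | $C_2$ | $C_3$ | $C_4$ | $C_2^2$ | $C_5$ | $C_6$ | $S_3$ | $C_7$ | $C_8$ | $Q_8$ | $C_4\times C_2$ | $D_8$ | $C_2^3$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| Edges | 0 | 1 | 1 | 2 | 3 | 2 | 3 | 4 | 3 | 4 | 4 | 5 | 6 | 7 |
| Triangles | 0 | 0 | 1 | 1 | 1 | 2 | 4 | 4 | 5 | 7 | 7 | 7 | 7 | 7 |

Only $C_8$ and $Q_8$ have the same counts. In $C_8=\mathbb Z/8$, every edge lies in a triangle with three distinct edges, namely $\langle1,2,5\rangle$ or $\langle1,3,4\rangle$. In $Q_8$, the edge $[-1]$ lies in no such triangle.

So the poset distinguishes all these groups. From now on assume $|G|,|G'|\ge9$.

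### Step 3: linear relations around an edge

For $X\subseteq T$, the kernel of $H(P;A)\to H(P\setminus X;A)$ consists of the classes with a representative supported in $X$. For $X=\{t\}$, this kernel is $\iota_t(A)$. By Lemma 2(3), there is therefore a unique $\beta_t\in\operatorname{Aut}(A)$ with
$$\Phi\circ\iota_t=\iota_{t'}\circ\beta_t.$$

For distinct $t,u\in T_e$, let $R_e(t,u)$ be the set of pairs $(x,y)\in A^2$ such that $\iota_tx+\iota_uy$ restricts to zero on $P\setminus(T_e\setminus\{t,u\})$. Since $\Phi$ commutes with restrictions,
$$(\beta_t\times\beta_u)\,R_e(t,u)=R_{e'}(t',u'). \tag{7}$$

A pair lies in $R_e(t,u)$ exactly when it is the pair of values at $t,u$ of a coboundary supported in $T_e$. For $e=[g]$, Lemma 2(1) gives
$$R_e(t,u)=\begin{cases}\{(m(t,g)\gamma,\ m(u,g)\gamma):\gamma\in A\},& g^2\ne1,\\ \{(\gamma,\gamma):2\gamma=0\},&g^2=1.\end{cases} \tag{8}$$

By Lemma 2(2) and (R), we can choose $u\in T_e$ such that $u$ does not repeat $e$ and $u'$ does not repeat $e'$. Since $2A\ne0$, the second projection of $R_e(t,u)$ is onto $A$ exactly when $e$ is non-involutive. The same holds for $e'$. By (7), $e$ is involutive if and only if $e'$ is.

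For each non-involutive edge $e$, choose $g_e\in e$ and $h_e\in e'$. With $u$ as above, put
$$\alpha_e=m(u',h_e)\,m(u,g_e)\,\beta_u=\pm\beta_u\in\operatorname{Aut}(A).$$
Comparing second coordinates in (7) and (8) shows that the parameter $\gamma$ is sent to $\alpha_e\gamma$. Comparing first coordinates then gives
$$m(t,g_e)\,\beta_t=m(t',h_e)\,\alpha_e\qquad\text{for all }t\in T_e. \tag{9}$$
For $t=u$, this holds by the definition of $\alpha_e$.

### Step 4: multiplicities are preserved

We claim that the multiplicity of $e$ in $t$ equals that of $e'$ in $t'$. This is automatic if $t$ has one or three distinct edges.

Otherwise $t=\langle g,g,g^{-2}\rangle$, where $g$ has order at least four, possibly infinite. Put $e=[g]$ and $d=[g^2]$. Suppose for contradiction that $t'$ repeats $d'$.

Then $d'$, and hence $d$, is non-involutive. So $g$ has order at least five. Equation (9) gives $2\beta_t=\pm\alpha_e$ and $\beta_t=\pm2\alpha_d$. Therefore
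$$\alpha_e=\pm4\alpha_d.$$

If $g$ has order at least six, then $\langle g,g^2,g^{-3}\rangle$ has three distinct edges. Applying (9) to this triangle gives $\alpha_e=\pm\alpha_d$. So $3A=0$ or $5A=0$, contrary to $15A\ne0$.

If $g$ has order five, then $v=\langle g^2,g^2,g\rangle$ is a second triangle with edges $e,d$. By (R), $v'$ cannot also repeat $d'$, so it repeats $e'$. As above, $\alpha_d=\pm4\alpha_e$. Hence $\alpha_e=\pm16\alpha_e$, and so $15A=0$ or $17A=0$. This contradiction proves the claim.

### Step 5: consistent signs

Consider the endomorphisms $\xi$ of $A$ with $\xi\ne-\xi$. Choose signs $\operatorname{sgn}\xi\in\{\pm1\}$ for them so that $\operatorname{sgn}(-\xi)=-\operatorname{sgn}\xi$. Since $4A\ne0$, we may define
$$\varepsilon_e=\operatorname{sgn}(2\alpha_e),\qquad \varepsilon_t=\operatorname{sgn}(2\beta_t).$$

Define $F:G\to G'$ as follows. Put $F(1)=1$. Send each involution $s$ to the unique element of $[s]'$. For each non-involutive edge $e$, put
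$$F(g_e^{\pm1})=h_e^{\pm\varepsilon_e}.$$
Then $F$ is a bijection that commutes with inversion.

Let $t$ be a triangle with representative $(a,b,c)$. We show that $F(a),F(b),F(c)$ have product $1$ in some order.

If $t$ has only one edge, then so does $t'$. In this case $a=b=c$ and $F(a)^3=1$.

Otherwise, let $e$ be any non-involutive edge of $t$. By Step 4, $m(t',h_e)=\eta\, m(t,g_e)$ for a sign $\eta$, and $|m(t,g_e)|\in\{1,2\}$. Equation (9) implies $2\beta_t=\eta\cdot2\alpha_e$, so $\eta=\varepsilon_t\varepsilon_e$. Consequently
$$m(t',F(g_e))=\varepsilon_t\,m(t,g_e).$$
The sign on the right does not depend on $e$, and involutive entries need no sign. So the representative of $t'$, reversed if $\varepsilon_t=-1$, is a permutation of $(F(a),F(b),F(c))$. This proves the assertion.

Having product $1$ in some order is unaffected by rotation and reversal. The assertion therefore holds for every representative of every triangle. Apply it to $(a,b,(ab)^{-1})$ and rotate the resulting product. This gives
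$$F(ab)\in\{F(a)F(b),\ F(b)F(a)\}$$
whenever $a,b,ab\ne1$. The same conclusion is immediate if one of $a,b,ab$ is $1$. By Scott's theorem, $G\cong G'$.

Finally, $K^\times$ is annihilated by $4$, $15$ or $17$ only if $K$ is finite and $|K|-1$ divides one of these numbers. This means $|K|\in\{2,3,4,5,16\}$. ∎
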